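# Labeling independence of the relative Tutte polynomial, term by term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao and Hetyei determined the relations under which the relative Tutte polynomial of a colored graph or matroid does not depend on the order of the edges. We give a one-page proof. The polynomial is rewritten as a sum over all sets of regular edges, and under the relations every single term of that sum is independent of the order. The proof works over any commutative ring and uses no exchange lemma, no transposition of labels and no division. It also yields the version for disconnected graphs and the formula for the Kauffman bracket of a virtual link.

## 1. The theorem and its history

### Definitions

Let $G$ be a finite connected graph or a finite matroid, with rank function $r$. For a matroid, the words *edge, cycle, cocycle, bridge* mean element, circuit, cocircuit, coloop. Fix a set $H$ of edges, and let $E$ be the set of the remaining, *regular*, edges. For $S\subseteq E$ put
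$$\bar S=E\setminus S,\qquad H_S=G/S\setminus \bar S .$$
Contracting a loop means deleting it.

Let $R$ be a commutative ring and $\Lambda$ a set of colors. Write $R[\Lambda]$ for the polynomial ring in the variables $x_\lambda,y_\lambda,X_\lambda,Y_\lambda$ $(\lambda\in\Lambda)$. Each regular edge has a color, and a subscript $e$ stands for the color of $e$.

We also fix an $R$-valued function $\psi$. For matroids, $\psi$ is any matroid invariant. For graphs, $\psi$ is any function of connected graphs that depends only on the multiset of isomorphism types of their blocks. This includes all *block invariants* in the sense of [DH, Definition 3.13]. Each loop and each bridge is a block, and isolated vertices are not counted as blocks. We extend $\psi$ to disconnected graphs by gluing the components together at one vertex, which does not change the blocks.

A set $C\subseteq E$ is *contracting* if $C$ contains no cycle and $\bar C$ contains no cocycle. A *labeling* is a linear order $<$ on $E$. Given $C$ and $<$, the regular edges are weighted as follows.

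- An edge $e\in C$ has weight $X_e$ if it is the least edge of a cocycle contained in $\bar C\cup e$. Otherwise it has weight $x_e$.
- An edge $e\in\bar C$ has weight $Y_e$ if it is the least edge of a cycle contained in $C\cup e$. Otherwise it has weight $y_e$.

Let $W_<(C)$ be the product of these weights. The *relative Tutte polynomial* is
$$T_<=\sum_{C\text{ contracting}}W_<(C)\,\psi(H_C)\in R[\Lambda].$$

The main theorem of Diao and Hetyei [DH, Theorem 3.16], stated there for an integral domain $R$, is the following.

**Theorem 1.** *Let $I$ be an ideal of $R[\Lambda]$. The image of $T_<$ in $R[\Lambda]/I$ is independent of $<$, for all colored $G$ and all $H$ and $\psi$, if and only if $I$ contains*
$$
\begin{vmatrix}X_\lambda&y_\lambda\\X_\mu&y_\mu\end{vmatrix}-\begin{vmatrix}x_\lambda&Y_\lambda\\x_\mu&Y_\mu\end{vmatrix}
\qquad\text{and}\qquad
\begin{vmatrix}x_\lambda&Y_\lambda\\x_\mu&Y_\mu\end{vmatrix}-\begin{vmatrix}x_\lambda&y_\lambda\\x_\mu&y_\mu\end{vmatrix}
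$$
*for all $\lambda,\mu\in\Lambda$.*

Put
$$a_\lambda=X_\lambda-x_\lambda,\qquad b_\lambda=Y_\lambda-y_\lambda .$$
The second polynomial in the theorem is $x_\lambda b_\mu-x_\mu b_\lambda$, and the sum of the two is $a_\lambda y_\mu-a_\mu y_\lambda$. So the condition on $I$ says exactly that
$$a_\lambda y_\mu\equiv a_\mu y_\lambda,\qquad b_\lambda x_\mu\equiv b_\mu x_\lambda\pmod I\qquad\text{for all }\lambda,\mu. \tag{1}$$

### Previous proofs

The proof in [DH] follows the method of Tutte [Tu] and of Bollobás and Riordan [BR]. It transposes two consecutive labels and matches contracting sets by an exchange of edges. It needs a description of contracting sets by bases, an exchange lemma, and two lemmas on the effect of an exchange on $H_C$ (Lemmas 3.5, 3.7, 3.14 and 3.15 there). It then follows the activities through three cases, the last of which has four subcases. The sequel [DH2] refers to the same proof. Related classifications for $H=\emptyset$ are in [Z, BR, ET].

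A second route can be assembled from the literature. When $a_\lambda=uy_\lambda$ and $b_\lambda=vx_\lambda$ for fixed $u$ and $v$, there is a subset formula for $T_<$ in which the order does not appear. Butler and Chmutov [BC] record it, credit it to Carnovale, Dong and Jeffries, and trace it to Traldi [Tr] and Chaiken [Ch]. However, (1) does not imply that such $u$ and $v$ exist. To reach Theorem 1 this way, one also uses the theorem that the ideal generated by the relations (1) is prime when $R$ is a domain, and then localizes [DH, Lemma 2.4 and Theorem 3.19].

### What is new

Theorem 1 is not new, and neither is the passage from activities to subsets in Steps 1 and 2 below. That passage is a weighted form of Crapo's interval partition [Cr]. See also [GT], Las Vergnas [LV] for matroid perspectives, and Traldi [Tr] for colored matroids. We prove what we need directly.

The new point is Step 3: *the relations (1) make each term of the subset expansion separately independent of the order*. This replaces the exchange lemmas and case analysis of the first route, and the primality theorem and localization of the second.

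To state this precisely, write $x^S=\prod_{e\in S}x_e$, and likewise for $y,a,b$. If (1) holds, then modulo $I$ the products
$$P_j(S)=b^Jx^{S\setminus J},\qquad Q_j(S)=a^Jy^{S\setminus J}\qquad(J\subseteq S,\ |J|=j)\tag{2}$$
do not depend on the choice of $J$. Indeed, (1) lets us replace any element of $J$ by any element of $S\setminus J$. Put
$$n(S)=|S|-r(S),\qquad m(S)=r(E\cup H)-r(S\cup H).$$

**Theorem 2.** *If (1) holds, then for every labeling*
$$T_<\equiv\sum_{S\subseteq E}P_{n(S)}(S)\,Q_{m(S)}(\bar S)\,\psi(H_S)\pmod I.\tag{3}$$

The right side does not involve the labeling, so this contains the "if" half of Theorem 1.

## 2. The proof

We use two elementary facts about minors; see [O, Chapter 3] for background.

**(F1)** An edge $e$ of $G/U\setminus V$ is a loop of this minor if and only if $U\cup e$ contains a cycle of $G$ through $e$. It is a bridge of the minor if and only if $V\cup e$ contains a cocycle of $G$ through $e$. In particular, loops stay loops and bridges stay bridges when other edges are contracted or deleted.

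**(F2)** If $e$ is a loop or a bridge of $K$, then $K/e$ and $K\setminus e$ have the same matroid. If $K$ is a graph, they also have the same blocks, namely the blocks of $K$ other than $e$.

### Proof of Theorem 2

Fix a labeling. Given any $S\subseteq E$, go through the regular edges from largest to smallest, contracting those in $S$ and deleting those in $\bar S$. The *type* of $e$ under $S$ is *loop*, *bridge* or *ordinary* (neither), according to what $e$ is when its turn comes. By (F1):

- $e$ has type loop exactly when it is the least edge of a cycle contained in $S\cup e$;
- $e$ has type bridge exactly when it is the least edge of a cocycle contained in $\bar S\cup e$.

Consider the sum
$$\sum_{S\subseteq E}\psi(H_S)\prod_{e\in E}w(e,S),\tag{4}$$
where $w(e,S)$ is read from one of the following tables. The two tables have the same row sums.

$$
\begin{array}{l|cc}
\text{Table I}&e\in S&e\in\bar S\\\hline
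\text{ordinary}&x_e&y_e\\
\text{bridge}&X_e&0\\
\text{loop}&0&Y_e
\end{array}
\qquad\qquad
\begin{array}{l|cc}
\text{Table II}&e\in S&e\in\bar S\\\hline
\text{ordinary}&x_e&y_e\\
\text{bridge}&x_e&a_e\\
\text{loop}&b_e&y_e
\end{array}
$$

**Step 1. With Table I, the sum (4) is $T_<$.** Every cycle in $S$ and every cocycle in $\bar S$ has a least edge. So an entry $0$ is used exactly when $S$ is not contracting. For a contracting set, the table gives the weights in the definition of $W_<$.

**Step 2. The two tables give the same sum.** Switch from Table I to Table II for one edge $e$ at a time. Pair each $S\not\ni e$ with $S\cup e$. The edge $e$ and all larger edges have the same types under both sets. If $e$ is ordinary, the switch changes neither term of the pair.

Suppose $e$ has type loop or bridge. By (F2), contracting it and deleting it leave the same matroid, so all smaller edges also have the same types under both sets. Moreover,
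$$\psi(H_S)=\psi(H_{S\cup e}).\tag{5}$$
To see this, postpone $e$ to the end, where it is still a loop or a bridge, and apply (F2). The two terms therefore add up to a common factor times the sum of the row used by $e$. The switch does not change that row sum.

**Step 3. With Table II, the term of $S$ is congruent to its term in (3).** Let $L$ be the set of edges of $S$ of type loop, and $B$ the set of edges of $\bar S$ of type bridge. The term of $S$ is
$$\bigl(b^Lx^{S\setminus L}\bigr)\bigl(a^By^{\bar S\setminus B}\bigr)\,\psi(H_S).$$
Build up $S$ from the empty set in decreasing order. By (F1), the edges of $L$ are those that fail to raise the rank, so $|L|=n(S)$. Delete the edges of $\bar S$ from $G$ in decreasing order. By (F1), the edges of $B$ are those whose deletion lowers the rank, so $|B|=m(S)$. Now (2) gives (3). ∎

### Proof of Theorem 1

It remains to show that (1) is necessary. Take $\psi=1$ and a graph with three edges: one edge in $H$, and regular edges $e<f$ of colors $\lambda$ and $\mu$.

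For a triangle, the contracting sets are $\{e,f\},\{e\},\{f\}$, and
$$T_<=x_\lambda x_\mu+X_\lambda y_\mu+y_\lambda x_\mu=(x_\lambda x_\mu+x_\lambda y_\mu+y_\lambda x_\mu)+a_\lambda y_\mu .$$
For three parallel edges, they are $\emptyset,\{e\},\{f\}$, and
$$T_<=y_\lambda y_\mu+x_\lambda y_\mu+Y_\lambda x_\mu=(y_\lambda y_\mu+x_\lambda y_\mu+y_\lambda x_\mu)+b_\lambda x_\mu .$$
Reversing the order interchanges $\lambda$ and $\mu$, and the expressions in parentheses are symmetric. So independence of the order forces (1). The cycle matroids of these two graphs settle the matroid case. ∎

This completes the proof of the main theorem. The deletion–contraction rule [DH, Corollary 3.17] for a regular edge follows by making that edge the largest and reading Table I.

**Remark.** If independence is required only for $H=\emptyset$, weaker relations suffice [BR], and our argument does not reprove that result. For a cycle of length two, those relations fix the sum $a_ey_f+b_ex_f$ but not its two terms. One edge in $H$ separates the terms, as the two examples above show. In this sense the relative theorem is easier than the theorem on which its original proof was modeled.

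## 3. Disconnected graphs and virtual links

Nothing in this section is needed for Theorem 1. We show that the same argument gives the extension in Section 4 of [DH] and the main application in Section 5 of [DH].

Let $G$ be any finite graph, connected or not. Call $\Psi\colon 2^E\to R$ *admissible* if $\Psi(S\cup e)=\Psi(S)$ whenever $e\in\bar S$ and one of the following holds:

(i) the ends of $e$ are joined by a path in $S$, possibly of length zero;

(ii) the ends of $e$ are not joined by a path in $S\cup H$.

An edge of $\bar S$ of type loop satisfies (i), and one of type bridge satisfies (ii). The proof of Theorem 2 did not use connectivity, and the only property of $\psi$ it used was (5). Hence, if (1) holds and $\Psi$ is admissible, then
$$\sum_{C\text{ contracting}}W_<(C)\,\Psi(C)\equiv\sum_{S\subseteq E}P_{n(S)}(S)\,Q_{m(S)}(\bar S)\,\Psi(S)\pmod I.\tag{6}$$

### Disconnected graphs

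Write $K\vee K'$ for a graph obtained from disjoint connected graphs $K$ and $K'$ by identifying a vertex of one with a vertex of the other. A *vertex pivot* changes the choice of these two vertices in a component of the form $K\vee K'$.

**Corollary 3** ([DH, Section 4]). *Theorem 1 holds for arbitrary graphs $G$, with $\psi$ ranging over all graph invariants that are unchanged by vertex pivots.*

*Proof.* Necessity is as before. For sufficiency, note that a pivot of $K$ extends to a pivot of $K\vee K'$. So $\vee$ is well defined on pivot classes of connected graphs. It is commutative and associative, since all the gluing may be done at one vertex.

For each component of $G$, join by $\vee$ all the components of $H_S$ that arise from it. Let $\Psi(S)$ be the value of $\psi$ on the resulting graph.

In case (i), $H_{S\cup e}=H_S$. In case (ii), $H_{S\cup e}$ is obtained from $H_S$ by applying $\vee$ to two components that arise from the same component of $G$. So $\Psi$ is admissible. If $C$ is contracting, deleting $\bar C$ disconnects no component of $G$, and so $\Psi(C)=\psi(H_C)$. Now apply (6). ∎

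The edges of $H$ may carry colors on which $\psi$ depends, as in [DH2]. The proof is unchanged.

### The Kauffman bracket

Let $D$ be a virtual link diagram [K]. Shade its regions in checkerboard fashion, treating virtual crossings like classical ones and leaving the unbounded region white. A disconnected diagram is drawn with its pieces side by side, so that all shaded regions are discs.

The *face graph* $G$ is the plane graph with a vertex for each shaded region and an edge for each crossing. Let $H$ consist of the edges at virtual crossings. A regular edge has color $\varepsilon=+1$ if the $A$-smoothing joins the shaded corners at its crossing, and $\varepsilon=-1$ otherwise. For a plane graph $K$, let $|K|_0$ be the number of closed curves in the all-virtual diagram with face graph $K$.

**Corollary 4** ([DH, Theorem 5.4]). *Let $d=-A^2-A^{-2}$ and $\psi(K)=d^{|K|_0-1}$. The substitution*
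$$x_\varepsilon=A^{\varepsilon},\qquad y_\varepsilon=A^{-\varepsilon},\qquad X_\varepsilon=-A^{-3\varepsilon},\qquad Y_\varepsilon=-A^{3\varepsilon}$$
*turns $T_<$ into the Kauffman bracket $\langle D\rangle$.*

We match subsets with states, as Butler and Chmutov do in [BC].

*Proof.* The *state* $S\subseteq E$ is obtained by smoothing the crossings in $S$ so as to join their shaded corners, and those in $\bar S$ so as to separate them. Its curves follow the boundary of a thin neighborhood of the spanning subgraph with edge set $S\cup H$, crossing over at the middle of each edge of $H$. Let $c(S)$ be the number of curves. By the definition of the bracket,
$$\langle D\rangle=\sum_{S\subseteq E}x^Sy^{\bar S}d^{\,c(S)-1}.$$

Work over $\mathbb Q(A)$ and put $\Psi(S)=d^{\,c(S)-n(S)-m(S)-1}$. To check that $\Psi$ is admissible, recall that changing a smoothing whose two arcs lie on different curves merges those curves.

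In case (i), $e$ lies on a cycle in $S\cup e$. This cycle is a Jordan curve that meets no curve of the state $S\cup e$ and separates the two arcs at $e$. So adding $e$ to $S$ raises $c$ by one. It also raises $n$ by one and leaves $m$ unchanged.

In case (ii), the two arcs at $e$ in the state $S$ run along different components of the subgraph. So adding $e$ lowers $c$ by one. It also lowers $m$ by one and leaves $n$ unchanged. Thus $\Psi$ is admissible.

If $C$ is contracting, then $n(C)=m(C)=0$. Also $c(C)=|H_C|_0$, because $C$ is a forest and a thickened tree is a disc. Hence $\Psi(C)=\psi(H_C)$, and the left side of (6) is $T_<$.

Finally, the substitution gives $a_\varepsilon=d\,y_\varepsilon$ and $b_\varepsilon=d\,x_\varepsilon$. So (1) holds, and
$$P_{n(S)}(S)\,Q_{m(S)}(\bar S)=d^{\,n(S)+m(S)}x^Sy^{\bar S}.$$
The right side of (6) is therefore $\langle D\rangle$. ∎
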